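\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\CH}{\mathbb{C}\mathrm{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\A}{\mathrm{A}}

\begin{document}

\title[Non-negative scalar curvature and projective scales]{Non-negative scalar curvature quantizes the projective scales of a K\"ahler metric}
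\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\omega$ be a complete K\"ahler metric of non-negative scalar curvature, in any dimension and with no symmetry. We prove that either $\omega$ is flat, or the constants $c>0$ for which $c\omega$ admits a local K\"ahler immersion into $\CP^\infty$ are integer multiples of a single number. In particular, such a metric is flat as soon as it is stable projectively induced. Completeness is not needed when the scalar curvature is constant. The main step, obtained by running the heat flow in both arguments of Calabi's diastasis, is a rigidity theorem for $\C^n$ under a scalar curvature bound. We also show that the Burns--Simanca metric is not an isolated exception: it is a limit of an infinite family of complete scalar-flat K\"ahler surfaces which are projectively induced and not locally symmetric.
\end{abstract}

\maketitle

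\tableofcontents

\section{Introduction and statement of the main results}

Let $(M,\omega)$ be a connected K\"ahler manifold of complex dimension $n$. We say that $\omega$ is \emph{projectively induced} if each point has a neighbourhood that can be immersed holomorphically and isometrically into $\CP^N$ with the Fubini--Study metric, for some $N\leq\infty$. This paper is about the set of \emph{projective scales}
\[
\W(\omega)=\{c>0:\ c\,\omega\text{ is projectively induced}\}.
\]

If $M$ is compact and simply connected, integrality of the K\"ahler class confines $\W(\omega)$ to an arithmetic progression. On an open manifold there may be no such constraint. The flat and the hyperbolic metric have $\W=(0,\infty)$, and for a bounded symmetric domain $\W$ is described by the Wallach set, which contains a half-line \cite{LZwallach}. Arezzo, Loi, Placini and Zedda \cite{ALPZ} ask for criteria which control all the scales at once. They give one for metrics containing a radial holomorphic curve, and use it to show that $\W=\emptyset$ for six explicit families of Ricci-flat and scalar-flat metrics. The only exception they meet is the Burns--Simanca metric, for which $\W=\Z_{>0}$.

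Our main result shows that the sign of the scalar curvature alone restores the picture of the compact case. We normalize the scalar curvature $S$ so that $S=n(n+1)$ on $\CP^n$.

\begin{theorem}\label{thm:main}
Let $(M,\omega)$ be a complete K\"ahler manifold with $S\geq0$. Then exactly one of the following holds:
\begin{enumerate}
\item[(i)] $\omega$ is flat, and $\W(\omega)=(0,\infty)$;
\item[(ii)] $\W(\omega)=\emptyset$;
\item[(iii)] there is $c_0>0$ such that $\W(\omega)$ consists of all but finitely many elements of $c_0\Z_{>0}$.
\end{enumerate}
In case \textup{(iii)} one has $n(n+1)\,c_0\geq\inf_M S$.
\end{theorem}

No equation, symmetry, topological condition or behaviour at infinity is assumed. The last inequality is an equality for $\CP^n$. The condition $S\geq0$ cannot be relaxed to $S\geq-\varepsilon$, as large multiples of the hyperbolic metric show. For constant scalar curvature the statement is local.

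\begin{theorem}\label{thm:local}
The conclusions of Theorem~\ref{thm:main} hold for every K\"ahler metric of constant non-negative scalar curvature, complete or not.
\end{theorem}

Following Loi, Salis and Zuddas \cite{LSZ}, a metric is \emph{stable projectively induced} if $\W(\omega)$ contains a neighbourhood of $1$. They proved that a radial Ricci-flat metric with this property is flat. Theorem~\ref{thm:local} gives the same conclusion for every scalar-flat metric, and it needs only two projective scales with irrational ratio.

The earlier results in this direction that we know of, for $N=\infty$, concern metrics with symmetries. Radial metrics of constant non-negative scalar curvature were classified in \cite{ALPZradial}, after \cite{LSZext}. Metrics on vector bundles which are radial along the fibres are treated in \cite{CZ,Huang}, and the cigar soliton in \cite{LZcigar}. Within their classes these results also settle the discrete scales, which ours leave undecided. For $N<\infty$, obstructions which need no symmetry were found by Hulin \cite{Hulin2000} and by Arezzo, Li and Loi \cite{ALL}.

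Theorem~\ref{thm:main} is deduced from an intrinsic characterization of $\C^n$. We say that a real-analytic K\"ahler manifold has \emph{global diastasis} if Calabi's diastasis $D$ extends from a neighbourhood of the diagonal to a real-analytic function on $M\times M$. Let $P_t$ be the heat semigroup and put $S_-=\max(-S,0)$. Bounded geometry is meant as in Definition~\ref{def:bg}.

\begin{theorem}\label{thm:rigidity}
Let $(M,\omega)$ be a real-analytic K\"ahler manifold with bounded geometry and global diastasis $D\geq0$. Suppose that $S\geq0$ or, more generally, that for every $p\in M$
\begin{equation}\label{eq:hyp}
\Sigma_p(T):=\int_0^T(P_tS_-)(p)\,dt=o(\log T)\qquad\text{as }T\to\infty.
\end{equation}
Then $(M,\omega)$ is holomorphically isometric to the flat $\C^n$.
\end{theorem}

The theorem is false with $O(\log T)$ in place of $o(\log T)$; see Remark~\ref{rem:sharp}. When $\inf S>0$, a maximum principle argument in the style of Yau's Schwarz lemma \cite{Yau} suffices. The difficulty is the borderline case, where no volume comparison or Liouville theorem is available because the Ricci curvature has no sign. We replace them by a bound for the mixed Hessian of $D$ which holds on average at every scale (Proposition~\ref{prop:key}). Jensen-type formulas along a diffusion come from the probabilistic form of Nevanlinna theory \cite{Carne,Atsuji,Dong}. Their use in two independent times was suggested to us by the area integral estimates on the bidisc \cite{GS}.

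Our last result concerns case (iii). The projectively induced scalar-flat surfaces that we have found in the literature are $\C^2$, the product $\CP^1\times\CH^1$, and the Burns--Simanca metric \cite{LSZ,CL}. There are infinitely many others.

\begin{theorem}\label{thm:examples}
For $a,b>0$, the function
\begin{equation}\label{eq:potential}
a\log(1+|z_1|^2)+b\log(1+|z_2|^2)-(a+b)\log(1-|z_1z_2|^2)
\end{equation}
is a local potential of a complete scalar-flat K\"ahler metric $\omega_{a,b}$ on the blow-up of $\CP^1\times\CH^1$ at a point, and
\[
\W(\omega_{a,b})=\{c>0:\ ca\in\Z,\ cb\in\Z\}.
\]
These metrics are neither locally symmetric nor locally homothetic to the Burns--Simanca metric. Different ratios $a/b\in(0,1]$ give metrics which are not locally homothetic.
\end{theorem}

Here homotheties are understood to be holomorphic. Scalar-flat metrics on blown-up ruled surfaces and on toric surfaces go back to LeBrun \cite{LeBrun} and Joyce \cite{Joyce}, and we do not claim that $\omega_{a,b}$ is new as a Riemannian metric. The point is the potential \eqref{eq:potential} and the immersion it provides. We have not been able to decide whether the list of projectively induced scalar-flat surfaces is now complete.

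The paper has five more sections. Section~\ref{sec:kernel} relates $\W(\omega)$ to the zeros of the kernel of an immersion. Section~\ref{sec:heat} contains the heat flow estimate, and Section~\ref{sec:proofs} the proofs of Theorems~\ref{thm:rigidity} and~\ref{thm:main}. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local} and Theorem~\ref{thm:examples} in Section~\ref{sec:examples}.

\section{Calabi's diastasis and the zeros of the kernel}\label{sec:kernel}

Locally we write $\omega=\frac i2\partial\bar\partial\varphi$ and $g_{j\bar k}=\partial_j\partial_{\bar k}\varphi$, and we set
\[
\Delta=g^{j\bar k}\partial_j\partial_{\bar k},\qquad S=-\Delta\log\det(g_{j\bar k}).
\]
The Fubini--Study metric on $\CP^\infty=\mathbb P(\ell^2)$ has potential $\log\|Z\|^2$, and every $\CP^N$ is regarded as a subspace of $\CP^\infty$. If $\varphi$ is real analytic, with polarization $\varphi(z,\bar w)$, the diastasis is defined near the diagonal by
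\begin{equation}\label{eq:diastasis}
D(z,w)=\varphi(z,\bar z)+\varphi(w,\bar w)-\varphi(z,\bar w)-\varphi(w,\bar z).
\end{equation}
A projectively induced metric is real analytic. We shall use the following result; see also \cite[Ch.~2]{LZbook}.

\begin{theorem}[Calabi \cite{Calabi}]\label{thm:calabi}
If a non-empty open subset of a connected real-analytic K\"ahler manifold admits a K\"ahler immersion into $\CP^\infty$, then so does the whole universal cover.
\end{theorem}

Thus $\W(\omega)$ depends only on the germ of a real-analytic metric at one point. It is closed under addition, by the Segre embedding.

Let $F\colon M\to\CP^\infty$ be a K\"ahler immersion, and denote its local holomorphic lifts to $\ell^2$ by the same letter. The \emph{kernel} $\langle F(z),F(w)\rangle$ is holomorphic on $M\times\overline M$, so it defines a divisor $Z$ there. The function
\[
u(z,w)=\frac{|\langle F(z),F(w)\rangle|^2}{\|F(z)\|^2\|F(w)\|^2}\in[0,1]
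\]
is real analytic on $M\times M$. By \eqref{eq:diastasis}, it equals $e^{-D}$ near the diagonal.

\begin{lemma}\label{lem:zeros}
Let $M$ be simply connected and let $F$, $Z$ be as above.
\begin{enumerate}
\item[(a)] If $Z=0$, then $M$ has global diastasis $D\geq0$.
\item[(b)] If $Z\neq0$, then $\W(\omega)$ generates a discrete subgroup $c_0\Z$ of $\R$, with $c_0>0$, and the divisor $c_0Z$ has integer coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $D=-\log u$. For (b), let $c\in\W(\omega)$. By Theorem~\ref{thm:calabi} the metric $c\omega$ is induced by a global immersion. Let $u_c$ and $Z_c$ be the associated function and divisor. Then $\log u_c=c\log u$ near the diagonal. By analyticity this holds on the complement of the supports of $Z$ and $Z_c$, which is connected. Comparing orders of vanishing gives $Z_c=cZ$. So $\W(\omega)$ lies in the group of those $c\in\R$ for which $cZ$ is integral, and this group is discrete when $Z\neq0$.
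\end{proof}

\begin{definition}\label{def:bg}
A K\"ahler manifold has \emph{bounded geometry} if there is $r>0$ such that each point $p$ is the centre of a holomorphic chart, defined on the ball $B_r\subset\C^n$ and carrying a potential $\varphi_p$, with the following property: the derivatives of $\varphi_p$ of each order $k\geq0$, and the inverse of the matrix $(\partial_j\partial_{\bar l}\varphi_p)$, are bounded independently of $p$.
\end{definition}

Such a manifold is complete.

\begin{lemma}\label{lem:bg}
A complete K\"ahler manifold with $S\geq0$ and a K\"ahler immersion $F$ into $\CP^\infty$ has bounded geometry.
\end{lemma}

\begin{proof}
The Gauss equation reads $S=n(n+1)-|\sigma|^2$, where $\sigma$ is the second fundamental form. Hence $\sigma$ is bounded. Given $p$, apply a unitary transformation so that $F(p)$ is the origin of an affine chart and the tangent space there is $\C^n\subset\ell^2$. On the unit ball of the chart, the Fubini--Study metric is uniformly equivalent to the flat one and has bounded Christoffel symbols. So the Euclidean second fundamental form is bounded there too.

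It follows that there is $\varepsilon>0$, independent of $p$, such that $F$ maps the closed geodesic ball $\overline B(p,\varepsilon)$ into the unit ball, with tangent spaces making an angle at most $\pi/4$ with $\C^n$. On this geodesic ball the projection to $\C^n$ is a local biholomorphism, and its differential has uniformly bounded inverse. The ball is compact by completeness. Lifting radii, we can therefore invert the projection on a ball $B_{2r}$, with $r$ independent of $p$. In the resulting chart $F(x)=[1:x:f(x)]$, with $f$ holomorphic and $\|f\|\leq1$. Cauchy's estimates give the required bounds on $B_r$ for $\varphi_p=\log(1+|x|^2+\|f\|^2)$.
\end{proof}

\section{The heat flow in two variables}\label{sec:heat}

In this section $M$ has bounded geometry and global diastasis $D\geq0$. Nothing is assumed on the sign of $S$. Put
\[
\xi=\partial_zD,\qquad \gamma=(\gamma_{j\bar k}),\qquad \gamma_{j\bar k}=-\frac{\partial^2D}{\partial z_j\,\partial\bar w_k}.
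\]
The following facts hold near the diagonal by \eqref{eq:diastasis}, and hence everywhere by analytic continuation.
\begin{itemize}
\item $D$ is symmetric and is a K\"ahler potential in each variable. In particular $\Delta_zD=\Delta_wD=n$.
\item For fixed $z$, the map $w\mapsto\xi(z,w)$ is antiholomorphic, with values in the fixed Hermitian space $T_z^{*1,0}M$ and with derivative $-\gamma$.
\item The tensor $\gamma$ is holomorphic on $M\times\overline M$, and $\gamma_{j\bar k}(z,z)=g_{j\bar k}(z)$.
\end{itemize}
We write $|\gamma|$ for the Hilbert--Schmidt norm given by the metrics at $z$ and $w$.

Call a smooth function or tensor \emph{tame} if it and each of its covariant derivatives grow at most exponentially with the distance from a base point.

\begin{lemma}\label{lem:tame}
The function $D$ is tame on $M\times M$.
\end{lemma}

\begin{proof}
In the product of the charts centred at $p$ and $q$, the function $D(x,y)-\varphi_p(x)-\varphi_q(y)$ is pluriharmonic in $(x,\bar y)$. It is bounded below by a constant independent of $p$ and $q$. Harnack's inequality and the interior estimates for harmonic functions give $|\nabla^kD|\leq C_k(1+D)$ at $(p,q)$. The case $k=1$ says that $\log(1+D)$ is Lipschitz, and the lemma follows.
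\end{proof}

Let $P_t=e^{t\Delta}$. Under bounded geometry, balls have at most exponential volume growth, and the heat kernel has Gaussian upper bounds on bounded time intervals \cite{CLY}. So the identity
\begin{equation}\label{eq:dynkin}
P_Tf-f=\int_0^TP_t\Delta f\,dt
\end{equation}
extends from compactly supported to tame functions, by means of cut-off functions with bounded derivatives. In particular $P_t1=1$. Every function to which we apply \eqref{eq:dynkin} in the proof of Theorem~\ref{thm:rigidity} is tame by Lemma~\ref{lem:tame}.

Fix $(p,q)\in M\times M$. For a tame function $f(z,w)$ set
\[
\E_{t,t'}[f]=(P^z_tP^w_{t'}f)(p,q),\qquad
\A_T[f]=\frac1{T^2}\int_0^T\!\!\int_0^T\E_{t,t'}[f]\,dt\,dt',
\]
where the superscript is the variable on which the semigroup acts. Both are averages with respect to probability measures, and \eqref{eq:dynkin} can be used in either time.

\begin{proposition}\label{prop:key}
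If $T>0$ and $T\geq D(p,q)$, then
\[
\A_T\bigl[\log(1+|\gamma|^2)\bigr]\leq C_n:=21n+9.
\]
\end{proposition}

\begin{proof}
Consider the non-negative functions
\[
\alpha=\log\Bigl(1+\frac DT\Bigr),\qquad \beta=\log\Bigl(1+\frac{|\xi|^2}T\Bigr).
\]
By \eqref{eq:dynkin} we have $\E_{t,t'}[D]=D(p,q)+n(t+t')$. Hence $\E_{t,t'}[\alpha]\leq2n+1$ for $t,t'\leq T$.

We first let $z$ diffuse. Since
\[
\Delta_z\alpha=\frac n{T+D}-\frac{|\xi|^2}{(T+D)^2},
\]
formula \eqref{eq:dynkin} gives
\[
\int_0^T\E_{t,T}\Bigl[\frac{|\xi|^2}{(T+D)^2}\Bigr]dt\leq n+\E_{0,T}[\alpha]\leq3n+1.
\]
For $x,y\geq0$ one has the elementary inequality
\begin{equation}\label{eq:elementary}
\log(1+x)\leq2y+xe^{-2y}.
\end{equation}
With $x=|\xi|^2/T$ and $y=\alpha$ it becomes $\beta\leq2\alpha+T|\xi|^2/(T+D)^2$. Therefore
\begin{equation}\label{eq:beta}
\frac1T\int_0^T\E_{t,T}[\beta]\,dt\leq2(2n+1)+3n+1=7n+3.
\end{equation}

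We now let $w$ diffuse. As $\xi$ is antiholomorphic in $w$, the Cauchy--Schwarz inequality yields
\[
\Delta_w\beta\geq\frac{|\gamma|^2}{T+|\xi|^2}-\frac{|\gamma|^2|\xi|^2}{(T+|\xi|^2)^2}=\frac1T|\gamma|^2e^{-2\beta}.
\]
So $\E_{t,t'}[\beta]$ is non-decreasing in $t'$, and
\[
\frac1T\int_0^T\E_{t,t'}\bigl[|\gamma|^2e^{-2\beta}\bigr]dt'\leq\E_{t,T}[\beta].
\]
By \eqref{eq:beta}, both $\A_T[\beta]$ and $\A_T[|\gamma|^2e^{-2\beta}]$ are at most $7n+3$. We conclude by \eqref{eq:elementary} with $x=|\gamma|^2$ and $y=\beta$.
\end{proof}

\section{Rigidity and quantization}\label{sec:proofs}

The scalar curvature enters through the canonical bundle $K_M$. A holomorphic section $s$ of $K_M^k$, $k\geq1$, satisfies the Bochner formula $\Delta|s|^2=|\nabla s|^2+kS|s|^2$. Consequently
\begin{equation}\label{eq:bochner}
\Delta\log(1+|s|^2)\geq\frac{|\nabla s|^2}{(1+|s|^2)^2}-kS_-.
\end{equation}
Let $\Psi$ be a tame holomorphic section of $K_M^k\boxtimes\overline{K_M^k}$ on $M\times\overline M$. Applying \eqref{eq:bochner} and \eqref{eq:dynkin} in each variable, we obtain
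\begin{equation}\label{eq:monotone}
\E_{t,t'}\bigl[\log(1+|\Psi|^2)\bigr]\leq\E_{\tau,\tau'}\bigl[\log(1+|\Psi|^2)\bigr]+k\Sigma_p(\tau)+k\Sigma_q(\tau')
\end{equation}
for $0\leq t\leq\tau$ and $0\leq t'\leq\tau'$. One such section, with $k=1$, is
\[
J=\det\gamma.
\]
It satisfies $|J(z,w)|=|J(w,z)|$ and $|J(z,z)|=1$.

\begin{proposition}\label{prop:ricci}
Under the hypotheses of Theorem~\ref{thm:rigidity}, the metric is Ricci-flat and $|J|\equiv1$.
\end{proposition}

\begin{proof}
For $q\in M$, a choice of unit vector in the fibre of $\overline{K_M}$ at $q$ identifies $J(\cdot,q)$ with a holomorphic section $s_q$ of $K_M$. We show that these sections are all proportional.

\smallskip
\noindent\emph{Step 1: each $s_q$ is almost parallel on average.}
Fix $p$ and $q$, and put $h=\log(1+|s_q|^2)$. We have $\log(1+|J|^2)\leq n\log(1+|\gamma|^2)$. Apply \eqref{eq:monotone} to $\Psi=J$, with $t\leq T$ and $t'=0$, and average over $(\tau,\tau')\in[T,2T]^2$. For large $T$, Proposition~\ref{prop:key} at time $2T$ gives
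\[
\sup_{t\leq T}P_th(p)\leq4nC_n+\Sigma_p(2T)+\Sigma_q(2T)=o(\log T).
\]
By \eqref{eq:bochner} and \eqref{eq:dynkin},
\[
\int_0^TP_t\bigl(|\nabla s_q|^2e^{-2h}\bigr)(p)\,dt\leq P_Th(p)+\Sigma_p(T)=o(\log T).
\]
Using \eqref{eq:elementary} with $x=T|\nabla s_q|^2$ and $y=h$, we deduce that
\begin{equation}\label{eq:step1}
\frac1T\int_0^TP_t\Bigl(\log(1+|s_q|^2)+\log(1+T|\nabla s_q|^2)\Bigr)(p)\,dt=o(\log T).
\end{equation}

\smallskip
\noindent\emph{Step 2: the Wronskians are small on average.}
Fix $q_0,q_1\in M$, write $s_i=s_{q_i}$, and let
\[
\eta=s_0\nabla s_1-s_1\nabla s_0.
\]
The connection terms cancel, so $\eta$ is a holomorphic $1$-form with values in $K_M^2$. Since $|\eta|^2\leq(|s_0|^2+|s_1|^2)(|\nabla s_0|^2+|\nabla s_1|^2)$, we have
\[
1+T|\eta|^2\leq\prod_{i=0,1}(1+|s_i|^2)(1+T|\nabla s_i|^2).
\]
By \eqref{eq:step1}, for every $p\in M$,
\begin{equation}\label{eq:step2}
\frac1T\int_0^TP_t\bigl(\log(1+T|\eta|^2)\bigr)(p)\,dt=o(\log T).
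\end{equation}

\smallskip
\noindent\emph{Step 3: the Wronskians vanish.}
The Bochner formula for $\eta$ involves the Ricci tensor, so it cannot be used. Instead we pair $\eta$ with itself to obtain a section of a line bundle. Let $(c_{j\bar k})$ be the cofactor matrix of $(\gamma_{j\bar k})$, and set
\[
\Theta(z,w)=\sum_{j,k}c_{j\bar k}(z,w)\,\eta_j(z)\,\overline{\eta_k(w)}.
\]
Up to a constant factor this is $\eta(z)\wedge\overline{\eta(w)}\wedge\bigl(\sum\gamma_{j\bar k}\,dz_j\wedge d\bar w_k\bigr)^{n-1}$. It is therefore a tame holomorphic section of $K_M^3\boxtimes\overline{K_M^3}$, and
\[
|\Theta(z,w)|\leq|\eta(z)|\,|\eta(w)|\,|\gamma|^{n-1},\qquad |\Theta(p,p)|=|\eta(p)|^2.
\]
The first of these relations gives
\[
1+T^2|\Theta|^2\leq(1+T|\eta(z)|^2)(1+T|\eta(w)|^2)(1+|\gamma|^2)^{n-1}.
\]
Take $(p,p)$ as base point. Apply \eqref{eq:monotone} to $\Psi=T\Theta$, with $t=t'=0$, and average over $(\tau,\tau')\in[0,T]^2$. By \eqref{eq:step2}, Proposition~\ref{prop:key} and \eqref{eq:hyp},
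\[
\log\bigl(1+T^2|\eta(p)|^4\bigr)\leq\A_T\bigl[\log(1+T^2|\Theta|^2)\bigr]+6\Sigma_p(T)=o(\log T).
\]
Letting $T\to\infty$ forces $\eta(p)=0$. As $p$ is arbitrary, $\eta\equiv0$.

\smallskip
\noindent\emph{Step 4: conclusion.}
We have $s_q(q)\neq0$ for each $q$. By Step~3, all the $s_q$ are constant multiples of one holomorphic section $s$, which then has no zeros. So $|J(z,w)|=|s(z)|\lambda(w)$ for some function $\lambda$. Restriction to the diagonal gives $\lambda=1/|s|$, and the symmetry of $|J|$ shows that $|s|$ is constant. Hence $|J|\equiv1$. Moreover $M$ carries a non-zero holomorphic $n$-form of constant length, so it is Ricci-flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
By Proposition~\ref{prop:ricci} the metric is Ricci-flat. The Bochner formula for holomorphic $1$-forms now gives $\Delta_z|\gamma|^2=|\nabla_z\gamma|^2$, and similarly in $w$. So $\log(1+|\gamma|^2)$ is subharmonic in each variable. By \eqref{eq:dynkin} and Proposition~\ref{prop:key},
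\[
\log\bigl(1+|\gamma(p,q)|^2\bigr)\leq C_n\qquad\text{for all }p,q\in M.
\]
Since $|\det\gamma|=1$, the singular values of $\gamma$ lie between two positive constants.

Fix $q$. The map $z\mapsto-\bar\partial_wD(z,q)$ is holomorphic from $M$ to $T_q^{*0,1}M\cong\C^n$, and its differential is $\gamma(\cdot,q)$. The pull-back of the flat metric by this map is uniformly equivalent to $\omega$, and hence complete. So the map is a covering of $\C^n$, that is, a biholomorphism. We use it as a global coordinate system.

In these coordinates $\omega$ is uniformly equivalent to the flat metric. Thus $z\mapsto\gamma_{j\bar k}(z,w)$ is a bounded entire function for each $w$, and is constant. It follows that $g_{j\bar k}(z)=\gamma_{j\bar k}(z,z)=\gamma_{j\bar k}(0,z)$ is antiholomorphic. Being Hermitian, the matrix $(g_{j\bar k})$ is also holomorphic, so it is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
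If $\omega$ is flat, the Taylor expansion of $e^{c|z|^2}$ shows that every $c>0$ is a projective scale. Assume that $\omega$ is not flat and that $\W(\omega)\neq\emptyset$. The statement is invariant under rescaling and under passage to the universal cover. We may thus suppose that $M$ is simply connected and has a K\"ahler immersion $F$ into $\CP^\infty$. By Lemma~\ref{lem:bg}, it has bounded geometry.

If $Z=0$, then Lemma~\ref{lem:zeros}(a) and Theorem~\ref{thm:rigidity} imply that $\omega$ is flat. So $Z\neq0$, and by Lemma~\ref{lem:zeros}(b) the semigroup $\W(\omega)$ generates a group $c_0\Z$. A subsemigroup of $\Z_{>0}$ which generates $\Z$ contains all large integers. This proves (iii).

It remains to estimate $c_0$. Outside $Z$ we define $D=-\log u$, and then $\gamma$ and $J$ as before. Put
\[
v=|J|^2u^{(n+1)c_0}.
\]
Work in the product of the charts centred at $p$ and $q$, with lifts of $F$ such that $\|F\|^2$ equals $e^{\varphi_p}$ and $e^{\varphi_q}$ respectively. As $c_0Z$ is integral, $k=\langle F(x),F(y)\rangle^{c_0}$ has a holomorphic branch. It is bounded independently of $p$ and $q$. We have
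\[
c_0^{\,n}k^{n+1}\det(\gamma_{j\bar l})=G:=\det\begin{pmatrix}k&\partial_{\bar y_l}k\\ \partial_{x_j}k&\partial_{x_j}\partial_{\bar y_l}k\end{pmatrix},
\]
and therefore
\[
v=c_0^{-2n}\,|G|^2\,\frac{e^{-(n+1)c_0(\varphi_p(x)+\varphi_q(y))}}{\det g(x)\det g(y)}.
\]
By Cauchy's estimates, $v$ extends to a smooth function on $M\times M$ which is bounded together with each of its derivatives. Since $G$ is holomorphic,
\[
\Delta_zv\geq\delta v,\qquad \delta=\inf_MS-n(n+1)c_0.
\]
As $v(p,p)=1$, formula \eqref{eq:dynkin} gives $(P_t^zv)(p,p)\geq e^{\delta t}$ for all $t>0$. But $v$ is bounded, so $\delta\leq0$.
\end{proof}

\begin{remark}\label{rem:sharp}
The rate in \eqref{eq:hyp} is optimal. The parabola in $\C^2$, with potential $\varphi=|z|^2+|z|^4$, has bounded geometry and global diastasis $|z-w|^2+|z^2-w^2|^2$. It is not flat. Here $S_-=\Delta\log(1+4|z|^2)$ and $\Delta\varphi=1$. By \eqref{eq:dynkin} and Jensen's inequality, $\Sigma_p(T)\leq\log(1+4\varphi(p)+4T)$.

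It is also essential that $D$ be real analytic on all of $M\times M$. The cigar metric has positive curvature, and its diastasis is globally defined in the weaker sense of \cite{LZcigar}. In that case $\gamma=(1+z\bar w)^{-1}$ has a pole.
\end{remark}

\section{Germs of constant scalar curvature}\label{sec:local}

To prove Theorem~\ref{thm:local} we continue a germ to a complete manifold. For finite-dimensional targets such continuations were obtained by Hulin \cite{Hulin1996} in the Einstein case and by Li \cite{Li} in the extremal case. We need a version for $\CP^\infty$, and give a proof by Cauchy's method of majorants.

\begin{lemma}\label{lem:radius}
There is $r=r(n)>0$ with the following property. Let $f$ be a holomorphic germ at $0\in\C^n$ with values in a Hilbert space and with $f=O(|z|^2)$. If the metric with potential $\log(1+|z|^2+\|f\|^2)$ has constant scalar curvature $S\geq0$, then $f$ extends holomorphically to $B_r$, and $\|f\|\leq1$ there.
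\end{lemma}

\begin{proof}
Put $k_{\mu\nu}=\langle\partial^\mu f(z),\partial^\nu f(w)\rangle$ for multi-indices with $|\mu|,|\nu|\leq2$. The polarized scalar curvature is a universal holomorphic function of $z$, $\bar w$ and the $k_{\mu\nu}$. The curvature tensor has the form $-\partial\bar\partial g+g^{-1}\partial g\,\bar\partial g$. So each monomial in the Taylor series of this function has at most one factor $k_{\mu\nu}$ with $|\mu|=2$, and at most one with $|\nu|=2$. Define the function $N$ of the same variables by
\begin{equation}\label{eq:N}
S=n(n+1)-\sum_{i,j}\langle\partial_i\partial_jf(z),\partial_i\partial_jf(w)\rangle+N.
\end{equation}

We claim that $N=0$ whenever $\bar w$ and all the $k_{\mu\nu}$ with $|\nu|\leq1$ vanish. Such values of the variables are realized at $\bar w=0$ by a potential
\[
\log\bigl(1+z\cdot\bar w+\psi(z,\bar w)\bigr)=z\cdot\bar w+\psi-\tfrac12(z\cdot\bar w)^2+O(|w|^3),
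\]
with $\psi$ homogeneous quadratic in $\bar w$. At $\bar w=0$ we have $g=I$ and $\partial_zg=0$. Hence
\[
S=-\Delta_0^2\bigl(\psi-\tfrac12(z\cdot\bar w)^2\bigr)=n(n+1)-\Delta_0^2\psi,\qquad \Delta_0=\sum_j\partial_{z_j}\partial_{\bar w_j},
\]
which is the claim. The same holds with $z$ and $w$ interchanged.

Call $z_j$, $f(z)$ and $\partial_jf(z)$ the \emph{low factors in $z$}, and similarly for $w$. By the claim, a monomial of $N$ contains $l\geq1$ low factors in $z$ and $l'\geq1$ low factors in $w$. Its degree is at most $l+l'+1$. So the absolute values of the coefficients of the monomials with given $(l,l')$ add up to at most $C^{l+l'}$, with $C=C(n)$.

For a power series with Hilbert space coefficients, write $\sum a_\mu z^\mu\ll\sum A_\mu z^\mu$ if $\|a_\mu\|\leq A_\mu$ for all $\mu$. Let $(\partial_i\partial_jf)_\mu$ denote the coefficient of $z^\mu$ in $\partial_i\partial_jf$. Put $t=z_1+\dots+z_n$ and
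\[
x_\mu=\Bigl(\sum_{i,j}\|(\partial_i\partial_jf)_\mu\|^2\Bigr)^{1/2},\qquad U=1+\sum_\mu x_\mu z^\mu,\qquad V=(t+t^2)U.
\]
The second derivatives of $f$ are $\ll U$, and the low factors are $\ll V$. By the Cauchy--Schwarz inequality, $N\ll A(z)A(\bar w)$, where
\[
A=\frac{CUV}{1-CV}.
\]
Now compare the coefficients of $z^\mu\bar w^\mu$ in \eqref{eq:N}. We get $x_0^2=n(n+1)-S$ and, since $S$ is constant, $x_\mu\leq A_\mu$ for $\mu\neq0$. Thus
\[
U\ll n+2+\frac{C(t+t^2)U^2}{1-C(t+t^2)U}.
\]
The terms of degree $d$ on the right involve only terms of $U$ of degree less than $d$. By induction, $U\ll U_*(t)$, where $U_*$ solves the corresponding equation. By the implicit function theorem $U_*$ is holomorphic near $t=0$, and it depends only on $n$. Since $f\ll(t+t^2)U_*(t)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $\W(\omega)\neq\emptyset$ and, after rescaling, that a small open subset of $M$ is a submanifold of $\CP^\infty$. Consider the space of all germs of $n$-dimensional complex submanifolds of $\CP^\infty$, with its sheaf topology. It is Hausdorff by the identity theorem. Let $\widehat M$ be the connected component containing our submanifold. It is a complex manifold immersed in $\CP^\infty$, and by analyticity the induced metric $\widehat\omega$ has the same constant scalar curvature as $\omega$.

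Up to a unitary transformation, each germ in $\widehat M$ is a graph $[1:z:f(z)]$ with $f=O(|z|^2)$. By Lemma~\ref{lem:radius}, it is the centre of a chart $B_r$ on which $\widehat\omega$ dominates a fixed multiple of the Euclidean metric. So the closed metric balls of some fixed radius are compact, and $\widehat M$ is complete. By Theorem~\ref{thm:calabi} we have $\W(\widehat\omega)=\W(\omega)$, and by analyticity $\widehat\omega$ is flat if and only if $\omega$ is. The result follows from Theorem~\ref{thm:main}.
\end{proof}

\section{A family of projectively induced scalar-flat surfaces}\label{sec:examples}

Fix $a,b>0$ and put $d=a+b$. We identify $\CH^1$ with the unit disc, with potential $-\log(1-|\zeta|^2)$, and consider the hypersurface
\[
M=\bigl\{([x_0:x_1],[y_0:y_1],\zeta)\in\CP^1\times\CP^1\times\CH^1:\ x_1y_1=\zeta\,x_0y_0\bigr\}.
\]
The projection to the first and third factors exhibits $M$ as the blow-up of $\CP^1\times\CH^1$ at $([1:0],0)$. Let $\omega_{a,b}$ be the restriction to $M$ of the product metric, with the three factors multiplied by $a$, $b$ and $d$. It is complete because $M$ is closed. In the coordinates $z_1=x_1/x_0$ and $z_2=y_1/y_0$ it has the potential \eqref{eq:potential}.

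\begin{lemma}\label{lem:scalarflat}
The metric $\omega_{a,b}$ is scalar-flat.
\end{lemma}

\begin{proof}
It suffices to work where $z_1z_2\neq0$. Write $X=|z_1|^2=e^{t_1}$ and $Y=|z_2|^2=e^{t_2}$, and set
\[
h_1=\frac{aX}{(1+X)^2},\qquad h_2=\frac{bY}{(1+Y)^2},\qquad h_3=\frac{d\,XY}{(1-XY)^2}.
\]
The Hessian of the potential with respect to $(t_1,t_2)$ has diagonal entries $h_1+h_3$ and $h_2+h_3$, and off-diagonal entries $h_3$. So, on functions of $(X,Y)$, the Laplacian is
\[
\Delta=\frac{L}{h_1h_2+h_1h_3+h_2h_3},\qquad L=h_2\,\partial_{t_1}^2+h_1\,\partial_{t_2}^2+h_3\,(\partial_{t_1}-\partial_{t_2})^2.
\]
Introduce the polynomials
\begin{gather*}
P=a+dY+bXY,\qquad Q=b+dX+aXY,\\
R=(1+X)(1+Y)(1-XY),\\
H=aY(1+X)^2+bX(1+Y)^2+d(1-XY)^2.
\end{gather*}
Using $d=a+b$, one checks by expansion that
\begin{equation}\label{eq:id1}
ab(1-XY)^2+ad\,X(1+Y)^2+bd\,Y(1+X)^2=PQ
\end{equation}
and that
\begin{multline}\label{eq:id2}
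a^2(d+bX)(1+Y)^2(1-XY)^2+b^2Y(a+dY)(1+X)^2(1-XY)^2\\
+d^2Y(a+bXY)(1+X)^2(1+Y)^2=P^2H.
\end{multline}
By \eqref{eq:id1},
\[
\det(g_{j\bar k})=\frac{h_1h_2+h_1h_3+h_2h_3}{XY}=\frac{PQ}{R^2}.
\]
Next,
\[
L\log R=\frac{h_1(h_2+h_3)}a+\frac{h_2(h_1+h_3)}b-\frac{h_3(h_1+h_2)}d=\frac{XYH}{R^2},
\]
while \eqref{eq:id2} gives
\[
L\log P=\frac{h_1\,aY(d+bX)+h_2\,bXY(a+dY)+h_3\,dY(a+bXY)}{P^2}=\frac{XYH}{R^2}.
\]
Interchanging $(a,X)$ with $(b,Y)$ turns $P$ into $Q$ and preserves $L$, $R$ and $H$. Hence $L\log Q$ has the same value, and $L\log(PQ/R^2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
We have seen that $\omega_{a,b}$ is complete and scalar-flat. If $ca$ and $cb$ are positive integers, then
\[
(1+|z_1|^2)^{ca}(1+|z_2|^2)^{cb}(1-|z_1z_2|^2)^{-cd}
\]
is a convergent sum of squared moduli of monomials. These monomials define a local K\"ahler immersion of $c\,\omega_{a,b}$ into $\CP^\infty$, so $c\in\W(\omega_{a,b})$. Conversely, the fibre $\zeta=0$ consists of two rational curves, on which $\omega_{a,b}$ restricts to $a\,\omega_{FS}$ and $b\,\omega_{FS}$. Only integer multiples of $\omega_{FS}$ are projectively induced \cite{Calabi}. So $ca,cb\in\Z$ for every $c\in\W(\omega_{a,b})$.

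A local holomorphic isometry between complete simply connected real-analytic K\"ahler manifolds extends to a global one. The surface $M$ is simply connected and has $b_2(M)=2$. The simply connected scalar-flat symmetric surfaces $\C^2$ and $\CP^1\times\CH^1$ have $b_2\leq1$, and so does the blow-up of $\C^2$, which carries the Burns--Simanca metric. This distinguishes $\omega_{a,b}$ from all of them.

Finally, $\zeta$ is constant on every irreducible compact curve. So the two components of the fibre $\zeta=0$ are the only $(-1)$-curves of $M$. The ratio of their areas is $a/b$, which is therefore a homothety invariant up to inversion.
\end{proof}

\begin{remark}
Replace $z_2$ by $z_2/\sqrt b$ and let $b\to\infty$. The potential \eqref{eq:potential} converges to
\[
a\log(1+|z_1|^2)+|z_2|^2+|z_1z_2|^2,
\]
which is a potential for a multiple of the Burns--Simanca metric in a chart of the blow-up of $\C^2$. Taking $a=1$ and $b\in\Z_{>0}$, we see that the exceptional metric of \cite{CZ,ALPZ} is a limit of pairwise non-homothetic projectively induced scalar-flat metrics.
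\end{remark}

\end{document}
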